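\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\sF{\mathcal{F}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Long curves in Truchet tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two random sequences of signs determine a Truchet tiling. For symmetric Markov chains, we prove that the curve through a given edge has length greater than $n$ with probability asymptotic to $Cn^{-(3\sqrt{17}-11)/8}$. For chains with drift, we compute the probability that this curve is infinite and show that it vanishes with exponent $(5-\sqrt{17})/2$ as the drift tends to zero. We also characterize the stationary sequences that can replace one of the symmetric chains without creating infinite curves.
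\end{abstract}
\maketitle

\section{Preliminary remarks}
The main theorem of Hooper's paper \cite{H11} says that all curves are almost surely closed in a Truchet tiling built from two symmetric Markov chains. We strengthen that theorem in three ways. The tilings come from T\'oth's corner percolation model, and we use Pete's height function \cite{Pete08} alongside Hooper's renormalization. Both tools are derived below in the form we need.

\section{Introduction}
A \emph{Truchet tile} is a unit square carrying two disjoint arcs, each joining the midpoints of two adjacent sides. We draw the arcs as straight segments, so that a tile is specified by their common slope, $1$ or $-1$. Given $\omega,\omega'\in\{\pm1\}^\Z$, center a tile of slope $\omega_i\omega'_j$ at each $(i,j)\in\Z^2$. The segments link up into disjoint simple \emph{curves}, closed or bi-infinite.

Fix a side $\be$ of a tile and let $\gamma$ be the curve crossing it. We write $|\gamma|$ for its number of segments and $\diam\gamma$ for its diameter in the maximum norm. The sequences $\omega$ and $\omega'$ will always be independent, with shift-invariant laws $\mu$ and $\mu'$. Set
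$$\theta=\PP(\gamma\text{ is infinite}).$$
By translation invariance, $\theta=0$ exactly when all curves are almost surely closed. Throughout, a prime marks the analogue for $\omega'$ of a quantity defined for $\omega$.

For $0<a,b<1$, let $\mu_{a,b}$ be the law of the stationary Markov chain that moves from $+$ to $-$ with probability $a$, and from $-$ to $+$ with probability $b$. Its \emph{drift} is $m=\EE\omega_0=(b-a)/(a+b)$. The symmetric chains are $\mu_p=\mu_{1-p,1-p}$. Hooper proved that $\theta=0$ under $\mu_p\times\mu_{p'}$. Our main result says how quickly the curves close.

\begin{theorem}[Length Theorem]\label{thm:length}
For all $0<p,p'<1$ there are constants $C_1,C_2\in(0,\infty)$ such that, under $\mu_p\times\mu_{p'}$ and as $n\to\infty$,
$$\PP(|\gamma|>n)\sim C_1\,n^{-(3\sqrt{17}-11)/8}
\quad\text{and}\quad
\PP(\diam\gamma>n)\sim C_2\,n^{-(5-\sqrt{17})/4}.$$
\end{theorem}

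Here $\sim$ means that the ratio tends to one. We do not obtain asymptotics for the individual probabilities $\PP(|\gamma|=n)$.

When there is drift, Hooper's Drift Theorem gives $\theta\geq\max\{|m|,|m'|\}$. For Markov chains we can find $\theta$ itself. Starting from $a_0=a$, $b_0=b$ and $d_0=1$, define
\begin{gather}
q_k=a_kb_k,\qquad a_{k+1}=\frac{a_k(1-b_k)}{1-q_k},\qquad b_{k+1}=\frac{b_k(1-a_k)}{1-q_k},\label{eq:ab}\\
\varepsilon_k=\frac{q_k}{1-q_k},\qquad \kappa_k=1-\frac{2q_k}{a_k+b_k},\qquad d_{k+1}=\kappa_kd_k.\notag
\end{gather}
With $V_k=2\varepsilon_k+2\varepsilon'_k$, let
\begin{equation}\label{eq:Q}
Q_0=0,\qquad Q_1=1,\qquad Q_{k+2}=(2+V_k)Q_{k+1}-Q_k.
\end{equation}

\begin{theorem}[Exact Drift Theorem]\label{thm:drift}
Let $\mu=\mu_{a,b}$ and $\mu'=\mu_{a',b'}$.
\begin{enumerate}
\item We have $\displaystyle\theta=1-\sum_{k=0}^\infty(d_k-d_{k+1})(d'_k-d'_{k+1})(Q_k+Q_{k+1})$.
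\item There is a continuous positive function $\Psi$ on $\R^2\smallsetminus\{0\}$, homogeneous of degree $(5-\sqrt{17})/2$, with the following property. For all $0<p,p'<1$ there is a constant $C_3\in(0,\infty)$ such that
$$\theta\sim C_3\,\Psi\Big(\frac{1-p}{p}\,m,\ \frac{1-p'}{p'}\,m'\Big)$$
as $a,b\to1-p$ and $a',b'\to1-p'$ with $(m,m')\neq(0,0)$. In particular, $\theta$ is then of order $\max\{|m|,|m'|\}^{(5-\sqrt{17})/2}$.
\end{enumerate}
\end{theorem}

For the qualitative conclusion $\theta=0$, the Markov property can be dropped. Call $\mu'$ \emph{diffusive} if it is ergodic and the process $n^{-1/2}(\omega'_1+\dots+\omega'_{\lfloor nx\rfloor})$, $0\le x\le1$, converges in law to a driftless Brownian motion of positive variance. Every $\mu_{p'}$ is diffusive, by the functional central limit theorem for finite Markov chains.

\begin{theorem}[Closing Criterion]\label{thm:criterion}
Let $\mu'$ be diffusive and let $\mu$ be any shift-invariant probability measure. Then $\theta=0$ if and only if, for $\mu$-almost every $\omega$, the sums $\omega_1+\dots+\omega_n$ are unbounded and are $o(n)$.
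\end{theorem}

Here is the idea behind the first two theorems. Renormalization deletes every occurrence of $-+$ from both sequences. This shortens each closed curve, and after some number $h$ of repetitions the curve has length four. We run the process backwards, so that a curve is grown from a loop of length four by random insertions. Its length then obeys a random version of \eqref{eq:Q}, and the Wronskian of the length with $Q$ is a martingale. The mean of this martingale gives Theorem \ref{thm:drift}.

Theorem \ref{thm:length} requires the distribution of the martingale. The difficulty is that one insertion changes the curve at every place where it crosses some line. We bound the number of such crossings using a second martingale. It follows that the final length is determined, up to a small relative error, by the first few insertions, and these have a limit law as $h\to\infty$.

\subsection{Motivation}
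The closest earlier work is that of Pete \cite{Pete08}, who studied fair coin tosses, the case $p=p'=\frac12$. He proved that all curves are closed and that $\PP(\diam\gamma>n)=n^{-(5-\sqrt{17})/4+o(1)}$. He also showed that a typical closed curve of diameter $n$ has \emph{expected} length $n^{(1+\sqrt{17})/4+o(1)}$. The length exponent in Theorem \ref{thm:length} is the ratio of these two exponents, as one would guess. It does not follow from them, because an expectation could be carried by rare, very long curves. The diameter statement in Theorem \ref{thm:length} sharpens Pete's to an asymptotic equivalence and extends it to all $p$ and $p'$. The suggestion that renormalization should give information on the law of the length is made at the start of \cite{H11}.

For biased coins, Marchand, Marcovici and Siest \cite{MMS22} proved that there are infinitely many infinite curves and found their asymptotic slope. Theorem \ref{thm:drift} gives the density of these curves. To our knowledge, neither this density nor its order of vanishing had been determined.

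Theorem \ref{thm:criterion} should be compared with \cite{H13}, where both sequences are driftless codings of irrational rotations. There $\theta=0$ for almost every pair of angles, but for suitable angles $\theta$ is as close to one as desired.

\subsection{Outline}
Section \ref{sect:height} introduces the height function and proves Theorem \ref{thm:criterion}. Section \ref{sect:renorm} describes the effect of renormalization on a single closed curve. In Section \ref{sect:random} we construct the martingales and prove Theorem \ref{thm:drift}. Section \ref{sect:long} contains the proof of Theorem \ref{thm:length}.

\section{Heights on Truchet tilings}\label{sect:height}
\subsection{The height function}
Let $X:\R\to\R$ be the continuous function with $X(\frac12)=0$ and slope $\omega_i$ on $[i-\frac12,i+\frac12]$. Define $Y$ from $\omega'$ in the same way. Up to normalization, Pete's height function is
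$$F(x,y)=X(x)-Y(y).$$
On the tile at $(i,j)$ it is affine with gradient $(\omega_i,-\omega'_j)$, and it takes integer values at the corners. Hence the curves are the components of $F^{-1}(\Z+\frac12)$. We orient both segments of this tile in the direction $(\omega'_j,\omega_i)$. This orients every curve consistently.

A \emph{grid line} is a line separating two adjacent columns or two adjacent rows. Read the letters of these columns or rows in increasing order. The line is a \emph{valley} if they are $-+$, a \emph{peak} if they are $+-$, and \emph{plain} otherwise. For a closed curve $\Gamma$, let $n_\ell(\Gamma)$ be the number of times it crosses the grid line $\ell$. Vertical and horizontal crossings alternate, so
\begin{equation}\label{eq:half}
\sum_{\ell\text{ vertical}}n_\ell(\Gamma)=\sum_{\ell\text{ horizontal}}n_\ell(\Gamma)=\tfrac12|\Gamma|.
\end{equation}
A \emph{diamond} is a closed curve of length four. The centers of the diamonds are the local extrema of $F$, that is, the points where a peak meets a valley.

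\subsection{Recurrence and closed curves}
Write $X_n=X(n+\frac12)$ and $Y_n=Y(n+\frac12)$, and let $\sigma$ be the shift. The oscillation of $(X_j)_{j\ge n}$ is stationary and monotone in $n$, so it is almost surely independent of $n$. The same holds for $(X_j)_{j\le n}$. Thus $X$ is almost surely either bounded or unbounded in both directions.

We use Atkinson's theorem \cite{Atk76} in the following form. Suppose $\mu$ is ergodic and non-atomic with drift zero, and $B$ is a Borel set. Then for almost every $\omega\in B$ there are infinitely many $n>0$ with $\sigma^n\omega\in B$ and $X_n=0$.

\begin{lemma}\label{lem:walls}
Suppose $\mu$ is ergodic with drift zero and $X$ is almost surely unbounded. Then almost surely there are infinitely many integers $r>0$ for which one can find $i<0<j$ with
$$X_i=X_j\in\{r,-r\}\quad\text{and}\quad |X_n|\le r\ \text{ for }i\le n\le j.$$
\end{lemma}
\begin{proof}
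Let $\Sigma_r^+(\omega)$ be the set of signs $\eta$ such that $X_0,X_1,\dots$ visits $\eta r$ before leaving $[-r,r]$. Define $\Sigma_r^-(\omega)$ in the same way from $X_0,X_{-1},\dots$. We must show that $\Sigma_r^+$ meets $\Sigma_r^-$ for infinitely many $r$.

The sign of the first exit from $[-r,r]$ belongs to both $\Sigma^+_r$ and $\Sigma^+_{r+1}$, and likewise for $\Sigma^-$. So if the lemma fails, there are $r_0$ and a sign $\eta$ such that
$$B=\{\omega:\ \Sigma_r^+=\{\eta\}\text{ and }\Sigma_r^-=\{-\eta\}\text{ for all }r\ge r_0\}$$
has positive measure. The measure $\mu$ is non-atomic, since a periodic sequence of mean zero has bounded sums. Atkinson's theorem gives $\omega\in B$ and $n>0$ with $\sigma^n\omega\in B$, $X_n=0$ and $r=\max_{0\le l\le n}|X_l|\ge r_0$. The sign of $X_l$ at a point where this maximum is attained belongs to both $\Sigma_r^+(\omega)=\{\eta\}$ and $\Sigma_r^-(\sigma^n\omega)=\{-\eta\}$. This is a contradiction.
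\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By the ergodic decomposition we may assume that $\mu$ is ergodic. The condition in the theorem then says that the drift is zero and $X$ is almost surely unbounded.

If the drift is not zero, the level set $\{F=\frac12\}$ crosses the line $y=\frac12$ an odd number of times. A closed curve crosses it an even number of times, so some curve is infinite. If $X$ is bounded, then because $Y$ is unbounded we can find a half-integer $v$ and two horizontal grid lines with $F>v$ on one and $F<v$ on the other. The curves of level $v$ between these lines cross $x=\frac12$ an odd number of times in total. Again some curve is infinite.

For the converse we trap the curves in rectangles, as in \cite[\S2]{Pete08}. Fix $\omega$ satisfying the conclusion of Lemma \ref{lem:walls}. Suppose that the case $X_i=X_j=r$ occurs for an infinite set $I$ of values of $r$; the other case is symmetric. Let $B_r$ be the event that there are $i'<0<j'$ with $Y_{i'},Y_{j'}\le-2r$ and $Y_n\le r/2$ for $i'\le n\le j'$. Stationarity and convergence to Brownian motion give $\liminf_r\mu'(B_r)>0$. So with positive probability $B_r$ occurs for infinitely many $r\in I$. For each such $r$ we have $F\ge r/2$ on the boundary of
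$$[i+\tfrac12,j+\tfrac12]\times[i'+\tfrac12,j'+\tfrac12],$$
and $|i|,j,|i'|,j'\ge r$.

Consider the set of $\omega'$ such that, for every $N$, some rectangle containing $[-N,N]^2$ has $F\ge N$ on its boundary. We have shown that this set has positive measure. It is shift-invariant, so it has full measure. Since $F$ is constant along curves, all curves are bounded, and hence closed, for such $\omega'$.
\end{proof}

\section{Renormalization of closed curves}\label{sect:renorm}
\subsection{Collapsing and expanding}
This subsection recalls the renormalization of \cite{H11,H13}. Delete every occurrence of $-+$ from $\omega$ and call the other letters \emph{kept}. We assume that kept letters occur infinitely often in both directions. They form the \emph{collapsed} sequence $c(\omega)$, which is defined up to a shift. If the letter at $0$ is kept, we give it the index $0$ in $c(\omega)$.

To recover $\omega$ and $\omega'$, we insert a word $(-+)^{j_\ell}$ at each grid line $\ell$ of the tiling of $(c(\omega),c(\omega'))$. Write
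$$j_\ell=\begin{cases}g_\ell+1&\text{if $\ell$ is a valley,}\\ g_\ell&\text{otherwise.}\end{cases}$$
The $g_\ell$ are non-negative integers, and every choice of them is possible. A tile is \emph{kept} if both its row and its column are kept.

Let $\ell$ be a vertical valley. Cut the two columns next to $\ell$ along the lines $y\in\Z$. Each resulting $2\times1$ cell contains four segments and is centered at the intersection of $\ell$ with a horizontal grid line $\ell^*$. In coordinates based at that center, there are three possibilities.
\begin{enumerate}
\item If $\ell^*$ is a peak, the four segments form a diamond.
\item If $\ell^*$ is plain, they form the path $\pm y=|x|-\frac12$, which we call a \emph{detour}. It crosses $\ell$ once and meets no other valley. Its two ends lie in the upper row if the rows read $++$, and in the lower row if they read $--$. That row is kept, and every kept row arises from exactly one such $\ell^*$.
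\item If $\ell^*$ is a valley, they lie on $|x|-|y|=\frac12$. They then belong to the $1\times2$ cells along $\ell^*$ centered at $x=\pm1$. The lines $x=\pm1$ are not valleys, so case (1) or (2) applies with rows and columns exchanged.
\end{enumerate}
Thus every segment outside the kept tiles lies on a diamond or on a detour. Moreover, two consecutive kept tiles in a row or column are joined by a chain of detours, one for each inserted copy of $-+$. This proves the following.

\begin{lemma}[Hooper]\label{lem:hooper}
The curves of the tiling of $(\omega,\omega')$ other than diamonds correspond bijectively to the curves of the tiling of $(c(\omega),c(\omega'))$. A curve $\Gamma$ is obtained from the corresponding curve $\bar\Gamma$ by inserting $j_\ell$ consecutive detours at each crossing of each grid line $\ell$.
\end{lemma}

We call $\Gamma$ the \emph{expansion} of $\bar\Gamma$. Up to translation, it depends only on the oriented curve $\bar\Gamma$ and on the numbers $g_\ell$ for the lines that $\bar\Gamma$ crosses.

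\subsection{Length and width}
Let $\Gamma$ be closed, and let $T(\Gamma)$ be its total number of crossings of valleys. Since $\Gamma$ surrounds a local extremum of $F$, we have $T(\Gamma)>0$. The \emph{column word} of $\Gamma$ lists the letters of the columns that it meets. Let this word have $w(\Gamma)+1$ letters and $2R(\Gamma)$ \emph{runs}, that is, maximal constant subwords. Define $w'$ and $R'$ from the \emph{row word}. Then $\Gamma$ crosses $w$ vertical and $w'$ horizontal grid lines, and $\diam\Gamma=\max\{w,w'\}$. A diamond has $T=2$ and $w=w'=R=R'=1$.

\begin{lemma}[Expansion]\label{lem:expansion}
Every closed curve becomes a diamond after finitely many collapses. If $\Gamma$ is the expansion of a closed curve $\bar\Gamma$, then
\begin{align}
T(\Gamma)&=T(\bar\Gamma)+\sum_\ell n_\ell(\bar\Gamma)g_\ell,&|\Gamma|&=|\bar\Gamma|+4T(\Gamma),\label{eq:TL}\\
R(\Gamma)&=R(\bar\Gamma)+\sum_{\ell\text{ vertical}}g_\ell,&w(\Gamma)&=w(\bar\Gamma)+2R(\Gamma),\label{eq:Rw}
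\end{align}
where the sums are over lines crossed by $\bar\Gamma$. The analogue of \eqref{eq:Rw} holds for $R'$ and $w'$.
\end{lemma}
\begin{proof}
Each detour has four segments and crosses one valley, and $\Gamma$ crosses no valley outside its detours. So $T(\Gamma)=\sum n_\ell(\bar\Gamma)j_\ell$, which gives \eqref{eq:TL}. Collapsing therefore shortens every closed curve that is not a diamond, and the first claim follows.

The column word of $\Gamma$ is that of $\bar\Gamma$ with the words $(-+)^{j_\ell}$ inserted, possibly extended at its ends by detours across horizontal valleys. Such a detour visits a $+$ column on the left if it starts in a $+$ column, and a $-$ column on the right if it starts in a $-$ column. So expansion preserves the first and last letters. These letters differ, because they do for a diamond. The new word has $J=\sum j_\ell$ valleys, where the sum is over vertical lines crossed by $\bar\Gamma$. This is $\sum g_\ell$ more than the old word has.

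If the word has the form $-\cdots+$, it is not extended, and $R(\Gamma)=J$. Suppose it has the form $+\cdots-$. Then $\bar\Gamma$ enters its first column moving left, goes up, and leaves moving right. It therefore crosses a horizontal valley in that column, and a $+$ is added on the left. Similarly, a $-$ is added on the right. In this case $R(\Gamma)=J+1$. In both cases the word gains $2R(\Gamma)$ letters, and \eqref{eq:Rw} follows.
\end{proof}

The number of collapses that turn a closed curve into a diamond is its \emph{rank}.

We will also need a bound on crossing numbers. If $\ell$ is vertical, then $Y$ takes the same value at all points of $\Gamma\cap\ell$, and $Y$ is injective on each run. The same reasoning applies to horizontal lines, so
\begin{equation}\label{eq:crossings}
n_\ell(\Gamma)\le2\max\{R(\Gamma),R'(\Gamma)\}\quad\text{for every grid line }\ell.
\end{equation}

\section{Random tilings}\label{sect:random}
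From now on $\mu=\mu_{a,b}$ and $\mu'=\mu_{a',b'}$. We set
$$s=\frac{1+\sqrt{17}}2\quad\text{and}\quad\beta=3-s=\frac{5-\sqrt{17}}2.$$
Thus $s(s-1)=4$ and $2<s<3$.

\subsection{Collapsing Markov measures}
A variable $g$ is \emph{geometric with ratio $q$} if $\PP(g=j)=(1-q)q^j$ for $j\ge0$. For $q=q_k$, its mean is $\varepsilon_k$ and its variance is $\varepsilon_k(1+\varepsilon_k)$. The next lemma extends Hooper's computation for $a=b$. Ferrari and Gabrielli \cite{FG20} found a closely related decomposition of Markov measures in the setting of the box-ball system.

\begin{lemma}\label{lem:markov}
Under $\mu_{a,b}$, the letter at $0$ is kept with probability $\kappa_0$. Given this event, $c(\omega)$ has law $\mu_{a_1,b_1}$, and the numbers $g_\ell$ for vertical $\ell$ are geometric with ratio $q_0$, independent of each other and of $c(\omega)$.
\end{lemma}
\begin{proof}
Let $\Pi$ and $\pi$ be the transition matrix and stationary vector of $\mu_{a,b}$, and let $\Pi_1$ and $\pi_1$ be those of $\mu_{a_1,b_1}$. Fix $i\le0\le j$. Require that $0$ be kept, and prescribe the letters $\eta_i,\dots,\eta_j$ of $c(\omega)$ and the numbers $g_i,\dots,g_{j-1}$ between them. This says that $\omega$ shows the corresponding word with its insertions, preceded by $+$ if $\eta_i=+$ and followed by $-$ if $\eta_j=-$.

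In this word, the pairs of equal neighbors correspond to the letters $\eta_l$: a kept $+$ is paired with its predecessor and a kept $-$ with its successor. Each pair contributes a factor $\Pi(\eta_l,\eta_l)$. The sign changes between $\eta_l$ and $\eta_{l+1}$ contribute $q_0^{g_l}$, with a further factor $\Pi(\eta_l,\eta_{l+1})$ if $\eta_l\ne\eta_{l+1}$. By \eqref{eq:ab} and the identity $\pi(\eta)\Pi(\eta,\eta)=\kappa_0\pi_1(\eta)$, the probability of the word is
$$\kappa_0\,\pi_1(\eta_i)\prod_{l=i}^{j-1}\Pi_1(\eta_l,\eta_{l+1})\,(1-q_0)q_0^{g_l}.\qedhere$$
\end{proof}

In particular, all iterated collapses are almost surely defined.

We can solve the recursion \eqref{eq:ab} by a change of coordinates. Define $u\in\R$ and $t>0$, which depend continuously on $(a,b)$, by
$$e^{2u}=\frac{1-a}{1-b},\qquad [t+1]=(ab)^{-1/2},\qquad\text{where }[x]=\frac{\sinh ux}{\sinh u}.$$
All expressions are extended to $u=0$ by continuity. The identity $[t+1]=e^{\pm u}[t]+e^{\mp ut}$ shows that $a=e^{-ut}/[t+1]$ and $b=e^{ut}/[t+1]$, so $m=\tanh ut$. Combined with $[t+1]^2-1=[t][t+2]$, it also shows that \eqref{eq:ab} sends $(u,t)$ to $(u,t+1)$. Writing $G(x)=u\coth ux$, we obtain
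\begin{equation}\label{eq:explicit}
\varepsilon_k=\frac1{[t+k][t+k+2]},\qquad 1-\kappa_k=\frac1{[t+k+1]\cosh u(t+k)},\qquad d_k=\frac{G(t+k)}{G(t)}.
\end{equation}
The addition formula for $\coth$ then gives
\begin{equation}\label{eq:d}
d_{k+2}=(2+2\varepsilon_k)d_{k+1}-d_k.
\end{equation}
For $\mu_p$ we have $u=0$, $t=p/(1-p)$, $q_k=(t+k+1)^{-2}$ and $d_k=t/(t+k)$.

\subsection{The renormalization martingales}
A \emph{shape} is an oriented closed curve up to integer translation. For $h\ge0$, define random shapes $\Gamma_h,\Gamma_{h-1},\dots,\Gamma_0$ as follows. Choose $\Gamma_h$ uniformly from the two oriented diamonds. At \emph{step $k$}, expand $\Gamma_{k+1}$ to $\Gamma_k$ using independent geometric numbers $g_\ell$, with ratio $q_k$ for vertical lines and $q'_k$ for horizontal lines. We write $\PP_h$ and $\EE_h$ for this process, and $\sF_k$ for the $\sigma$-algebra generated by its history down to $\Gamma_k$.

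\begin{proposition}\label{prop:palm}
Let $\rho_h=(d_h-d_{h+1})/2$. For every function $\phi\ge0$ of shapes,
$$\EE[\phi(\gamma);\ \gamma\text{ is closed of rank }h]=\rho_h\rho'_h\,\EE_h\big[|\Gamma_0|\,\phi(\Gamma_0)\big].$$
\end{proposition}
\begin{proof}
Let $\Lambda_k^r(\Gamma)$ be the probability, under $\mu_{a_k,b_k}\times\mu_{a'_k,b'_k}$, that a given representative of the shape $\Gamma$ occurs as a curve of rank $r$. Let $r\ge1$. By translation invariance, $\Lambda_k^r(\Gamma)$ is the expected number of curves of shape $\Gamma$ and rank $r$ whose lexicographically first kept tile is at the origin. When the origin is kept, these curves are expansions of curves of rank $r-1$ whose first tile is at the origin. So Lemmas \ref{lem:hooper} and \ref{lem:markov} give
$$\Lambda_k^r(\Gamma)=\kappa_k\kappa'_k\sum_{\bar\Gamma}\Lambda_{k+1}^{r-1}(\bar\Gamma)\,\PP(\text{step $k$ takes $\bar\Gamma$ to $\Gamma$}).$$
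For each of the two diamonds, $\Lambda_h^0=(1-\kappa_h)(1-\kappa'_h)/4$. Hence $\Lambda_0^h(\Gamma)=2\rho_h\rho'_h\PP_h(\Gamma_0=\Gamma)$. By \eqref{eq:half}, exactly $|\Gamma|/2$ representatives of $\Gamma$ cross $\be$.
\end{proof}

We follow three pairs $(Z_k,S_k)$ along the process, each with its own sequence $V_k$:
$$\begin{array}{l|ccc}
&Z_k&S_k&V_k\\ \hline
\text{length}&|\Gamma_k|&4T(\Gamma_k)&2\varepsilon_k+2\varepsilon'_k\\
\text{horizontal width}&w(\Gamma_k)&2R(\Gamma_k)&2\varepsilon_k\\
\text{vertical width}&w'(\Gamma_k)&2R'(\Gamma_k)&2\varepsilon'_k
\end{array}$$
Put $\xi_k=S_k-S_{k+1}$. In all three cases, Lemma \ref{lem:expansion} and \eqref{eq:half} give
\begin{equation}\label{eq:system}
Z_k=Z_{k+1}+S_k\quad\text{and}\quad\EE_h[\xi_k\mid\sF_{k+1}]=V_kZ_{k+1}.
\end{equation}
For fixed $h$, these variables have finite moments of all orders, by induction on the steps. In each case let $Q_k$ solve \eqref{eq:Q} with the corresponding $V_k$, and set
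$$M_k=Z_k(Q_{k+1}-Q_k)+S_kQ_k.$$
Unless we say otherwise, $V_k$ and $Q_k$ refer to the length, as they do in the introduction.

\begin{lemma}[Martingale]\label{lem:martingale}
In each of the three cases, $M_h,M_{h-1},\dots,M_0$ is a martingale with $M_0=Z_0$, and
$$M_k-M_{k+1}=Q_{k+1}(\xi_k-V_kZ_{k+1}).$$
\end{lemma}
\begin{proof}
By \eqref{eq:system}, $M_k=Z_{k+1}(Q_{k+1}-Q_k)+S_kQ_{k+1}$. Subtract $M_{k+1}$ and use \eqref{eq:Q}.
\end{proof}

Let $P_k$ be the probability that $\gamma$ is infinite or has rank at least $k$. Then $P_k$ decreases to $\theta$. For $k\ge1$, put $z_k=(Q_{k+1}-Q_k)/Q_k$.

\begin{corollary}\label{cor:P}
We have
\begin{align}
P_k-P_{k+1}&=(d_k-d_{k+1})(d'_k-d'_{k+1})(Q_k+Q_{k+1})&&(k\ge0),\label{eq:rank}\\
P_k&=d_kd'_kQ_k\big(z_k+(1-\kappa_k)+(1-\kappa'_k)\big)&&(k\ge1).\label{eq:P}
\end{align}
In particular, statement (1) of Theorem \ref{thm:drift} holds.
\end{corollary}
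\begin{proof}
For the length, $(Z_h,S_h)=(4,8)$, so $\EE_h|\Gamma_0|=M_h=4(Q_h+Q_{h+1})$. Proposition \ref{prop:palm} now gives \eqref{eq:rank}. The right side of \eqref{eq:P} equals
$$d_kd'_k(Q_k+Q_{k+1})-(d_{k+1}d'_k+d_kd'_{k+1})Q_k.$$
This expression is $1$ at $k=0$. By \eqref{eq:Q} and \eqref{eq:d}, its value at $k+1$ is
$$(d_{k+1}d'_k+d_kd'_{k+1})Q_{k+1}-d_{k+1}d'_{k+1}(Q_k+Q_{k+1}).$$
The difference of the last two displays is the right side of \eqref{eq:rank}, so \eqref{eq:P} follows by induction.
\end{proof}

\subsection{Evaluating the limit for small drift}
We estimate solutions of \eqref{eq:Q} through the ratios $z_k$.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $Q_k$ solve \eqref{eq:Q} for a non-negative sequence $V_k$ with $V_0\le C$. Suppose that numbers $\zeta_1,\dots,\zeta_N$ satisfy
$$\frac1k\le\zeta_k\le\frac Ck\quad(k\le N)\qquad\text{and}\qquad\Big|\zeta_{k+1}-\frac{\zeta_k}{1+\zeta_k}-V_k\Big|\le\frac C{k^3}\quad(k<N).$$
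Then $|z_k-\zeta_k|\le C^*k^{-3/2}$ for $k\le N$, where $C^*$ depends only on $C$.
\end{lemma}
\begin{proof}
We have $z_1=1+V_0$ and $z_{k+1}=V_k+z_k/(1+z_k)$. By induction, $z_k\ge1/k$. Therefore
$$|z_{k+1}-\zeta_{k+1}|\le\frac{|z_k-\zeta_k|}{(1+1/k)^2}+\frac C{k^3}.$$
Multiplying by $(k+1)^2$ and summing gives $k^2|z_k-\zeta_k|=O(1+\log k)$.
\end{proof}

For symmetric chains, $V_k=\alpha(\alpha-1)k^{-2}+O(k^{-3})$, where $\alpha=s$ for the length and $\alpha=2$ for the two widths. The lemma applies with $\zeta_k=\alpha/k$. Since $Q_k=\prod_{j=1}^{k-1}(1+z_j)$, we obtain
\begin{equation}\label{eq:growth}
z_k\sim\frac\alpha k\quad\text{and}\quad\frac{Q_k}{k^\alpha}\longrightarrow\prod_{j=1}^\infty\frac{1+z_j}{(1+1/j)^\alpha}\in(0,\infty).
\end{equation}
We denote this limit by $A$ for the length, and by $A_1$ and $A_2$ for the two widths. These constants depend on $p$ and $p'$. By \eqref{eq:P}, $P_k$ is of order $k^{-\beta}$, which recovers Hooper's theorem that $\theta=0$.

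We now construct $\Psi$. Dots denote derivatives in $x$. For $(u,u')\in\R^2$, let $f$ be the solution on $(0,\infty)$ of
$$\ddot f=Uf,\qquad U(x)=\frac{2u^2}{\sinh^2ux}+\frac{2u'^2}{\sinh^2u'x},\qquad f(x)\sim x^s\ \text{ as }x\to0.$$
The function $x^2U$ is analytic and equals $s(s-1)$ at $x=0$. So the Frobenius method provides $f$ and shows that it depends smoothly on $(u,u')$. The solution is positive, increasing and convex. By scaling, $f(x)=x^s\varphi(ux,u'x)$ for a smooth positive function $\varphi$ on $\R^2$ with $\varphi(0,0)=1$. Define
$$\Theta_x(u,u')=D(x)\dot f(x)-\dot D(x)f(x),\qquad\text{where }D(x)=(u\coth ux)(u'\coth u'x).$$
This is a continuous positive function of $(x,u,u')$, and
\begin{equation}\label{eq:scaling}
\Theta_x(\lambda u,\lambda u')=\lambda^\beta\,\Theta_{\lambda x}(u,u')\quad\text{for }\lambda>0.
\end{equation}

\begin{theorem}[Restated small drift asymptotics]\label{thm:drift2}
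On $\R^2\smallsetminus\{0\}$, the limit $\Psi=\lim_{x\to\infty}\Theta_x$ exists and is continuous, positive and homogeneous of degree $\beta$. Let $t_*=p/(1-p)$ and $t'_*=p'/(1-p')$. As $(u,t,u',t')\to(0,t_*,0,t'_*)$ with $(u,u')\neq(0,0)$,
$$\theta\sim t_*t'_*A\,\Psi(u,u').$$
\end{theorem}

Since $m=\tanh ut$, we have $u=(1+o(1))m/t_*$, and likewise for $u'$. So this theorem implies statement (2) of Theorem \ref{thm:drift}.

\begin{proof}
Let $\lambda=\max\{|u|,|u'|\}$. Fix $K\ge2$ and put $N=\lceil K/\lambda\rceil$. We first find the asymptotics of $P_N$. Implied constants may depend on $K$, $p$ and $p'$, but not on $\lambda$.

Let $\zeta=\dot f/f$. Then $\dot\zeta+\zeta^2=U$, and $\zeta(x)\ge1/x$ by convexity. For $1\le x\le N$ we have $\lambda=O(1/x)$. The formula $f=x^s\varphi(ux,u'x)$ therefore shows that $\zeta$, $\dot\zeta$ and $\ddot\zeta$ are $O(x^{-1})$, $O(x^{-2})$ and $O(x^{-3})$ in this range. By Taylor's formula and \eqref{eq:explicit}, for $1\le k<N$,
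$$\zeta(k+1)-\frac{\zeta(k)}{1+\zeta(k)}=U(k)+O(k^{-3})=V_k+O(k^{-3}).$$
Lemma \ref{lem:comparison} gives $z_k=\zeta(k)+O(k^{-3/2})$ for $k\le N$. Now write
$$\log\frac{Q_N}{f(N)}=-\log f(1)+\sum_{j=1}^{N-1}\Big(\log(1+z_j)-\int_j^{j+1}\zeta(x)\,dx\Big).$$
The $j$-th term is $O(j^{-3/2})$, and it converges to the logarithm of the $j$-th factor in \eqref{eq:growth}. Also $f(1)\to1$. By dominated convergence, $Q_N\sim Af(N)$. Further, $z_N\sim\zeta(N)$, and \eqref{eq:explicit} gives $d_N\sim t_*G(N)$ and $1-\kappa_N\sim-\dot G(N)/G(N)$. Substituting in \eqref{eq:P} and using \eqref{eq:scaling}, we get
\begin{equation}\label{eq:PN}
P_N\sim t_*t'_*A\,\Theta_N(u,u')\sim t_*t'_*A\,\lambda^\beta\,\Theta_K(u/\lambda,u'/\lambda).
\end{equation}

Next we compare $P_N$ with $\theta$. By symmetry, assume $|u|=\lambda$. Since $[x]\ge x$ for $x\geq1$, we have $z_j\le1+V_{j-1}\le2$ for $j\ge3$. For such $j$, Corollary \ref{cor:P} gives
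$$P_j-P_{j+1}=d_jd'_jQ_j(1-\kappa_j)(1-\kappa'_j)(2+z_j)\le4(1-\kappa_j)P_j.$$
Moreover,
$$\sum_{j\ge N}(1-\kappa_j)\le-\sum_{j\ge N}\log\kappa_j=\log\coth\lambda(t+N)\le\log\coth K.$$
Hence, for small $\lambda$,
\begin{equation}\label{eq:sandwich}
(1-4\log\coth K)P_N\le\theta\le P_N.
\end{equation}

If $K_1>K$ and $N_1=\lceil K_1/\lambda\rceil$, then $\theta\le P_{N_1}\le P_N$. Let $(u,u')$ tend to zero along a ray. By \eqref{eq:PN} and \eqref{eq:sandwich},
$$(1-4\log\coth K)\Theta_K\le\Theta_{K_1}\le\Theta_K$$
on the compact set $\{\max(|u|,|u'|)=1\}$. So $\Theta_K$ converges uniformly on this set to a positive limit. By \eqref{eq:scaling}, $\Psi$ exists and has the stated properties. Letting $\lambda\to0$ and then $K\to\infty$ in \eqref{eq:PN} and \eqref{eq:sandwich} gives the asymptotics of $\theta$.
\end{proof}

\section{Long closed curves}\label{sect:long}
In this section $\mu=\mu_p$ and $\mu'=\mu_{p'}$. Constants $C$ may depend on $p$ and $p'$. As before, $\alpha=s$ for the length and $\alpha=2$ for the widths. We abbreviate $R(\Gamma_k)$ to $R_k$, and similarly for $R'$, $w$ and $w'$. The norm in $L^2(\PP_h)$ is written $\|\cdot\|$.

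\subsection{Second moments}
\begin{lemma}\label{lem:L2}
For each of the three martingales and all $1\le k\le h$,
$$\|M_0\|\le Ch^\alpha\quad\text{and}\quad\|M_0-M_k\|^2\le Ch^{2\alpha}(k/h)^{s-2}.$$
Moreover, $\lim_{x\downarrow0}\limsup_{h\to\infty}\PP_h(w_0\le xh^2)=0$.
\end{lemma}
\begin{proof}
Both terms in the definition of $M_k$ are positive. So \eqref{eq:growth} gives
\begin{equation}\label{eq:ZS}
Z_k\le Ck^{1-\alpha}M_k,\qquad S_k\le Ck^{-\alpha}M_k,\qquad M_h\le Ch^\alpha.
\end{equation}
The numbers $g_\ell$ used at step $k-1$ are independent, with variances at most $Ck^{-2}$.

Consider a width first. By Lemma \ref{lem:martingale} and \eqref{eq:Rw},
$$\Var(M_{k-1}\mid\sF_k)\le Ck^4k^{-2}Z_k\le CkM_k.$$
Summing over the remaining steps gives
\begin{equation}\label{eq:widthvar}
\Var(M_0\mid\sF_k)\le Ck^2M_k.
\end{equation}
Thus $\|M_0-M_k\|^2\le Ck^2h^2$, which implies both inequalities for the widths. Since $\|M_k\|\le\|M_0\|$, it follows from \eqref{eq:ZS} that
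\begin{equation}\label{eq:runs}
\|R_k+R'_k\|\le C(h/k)^2\quad\text{and}\quad\|w_k+w'_k\|\le Ch^2/k.
\end{equation}
If $k\le h/2$, then $w_k\ge2(h-k)\ge h$, so $M_k\ge hk/C$. By \eqref{eq:widthvar} and Chebyshev's inequality, $\PP_h(w_0\le M_k/2)\le Ck/h$. Taking $k$ to be a small multiple of $h$ proves the last statement of the lemma.

Now consider the length. By \eqref{eq:TL}, \eqref{eq:crossings} and \eqref{eq:ZS},
$$\Var(M_{k-1}\mid\sF_k)\le Ck^{2s-2}\sum_\ell n_\ell(\Gamma_k)^2\le Ck^{2s-2}Z_k(R_k+R'_k)\le Ck^{s-1}M_k(R_k+R'_k).$$
By the Cauchy--Schwarz inequality and \eqref{eq:runs}, the expectation of the right side is at most $Ch^2k^{s-3}\|M_0\|$. Because $s>2$, summing gives
$$\|M_0-M_k\|^2\le Ch^2k^{s-2}\|M_0\|.$$
The case $k=h$ shows that $\|M_0\|^2\le Ch^{2s}+Ch^s\|M_0\|$. Since $\|M_0\|$ is finite, $\|M_0\|\le Ch^s$. Substituting this in the last display finishes the proof.
\end{proof}

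\subsection{The first insertions}
By Lemma \ref{lem:L2}, the steps with $k<\delta h$ have little effect on the martingales when $\delta$ is small. We now treat the other steps.

\begin{lemma}\label{lem:early}
Fix $0<\delta<1$ and let $K=\lceil\delta h\rceil$. As $h\to\infty$, the three pairs $(Z_K/h,S_K)$ converge jointly in law. The limit does not depend on $p$ or $p'$.
\end{lemma}
\begin{proof}
We condition on $\Gamma_h$ having column word $+-$ and row word $-+$. The other diamond is handled by exchanging rows and columns. Constants in this proof may depend on $\delta$.

\emph{Simple histories.}
Call the history of the steps $h-1,\dots,K$ \emph{simple} if at every step $\sum_\ell g_\ell\le1$, and $g_\ell=0$ at all peaks and valleys. Here $\ell$ ranges over the lines crossed by the current curve. By \eqref{eq:runs}, the probability that step $k$ violates these conditions is at most
$$Ck^{-4}\,\EE_h\big[(w_{k+1}+w'_{k+1})^2\big]+Ck^{-2}\,\EE_h\big[R_{k+1}+R'_{k+1}\big]\le Ch^{-2}.$$
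So the history is simple with probability $1-O(1/h)$. In a simple history, an \emph{insertion} will mean a step with $\sum g_\ell=1$. The number of insertions is $R_K+R'_K-2$, and this quantity has bounded expectation.

Consider $X$ and $Y$ on the columns and rows of $\Gamma_k$ only. We change their additive constants so that $X=Y$ on the curve. For $k=h$, let $X$ take the values $-1,0,-1$ on successive grid lines, and let $Y$ take the values $\frac12,-\frac12,\frac12$. At each expansion, retain the values on the old columns and rows. This is possible because the inserted words have sum zero.

The \emph{extreme values} are the values of $X$ and $Y$ at the ends of their runs. By the proof of Lemma \ref{lem:expansion}, each step of a simple history fixes the existing local maxima and lowers the existing local minima by one, endpoints included. An insertion at a line where $X$ (or $Y$) has value $v$ splits one run into three. It creates a local maximum $v$ and a local minimum $v-1$.

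\emph{Crossing numbers.}
Let $\ell$ be a plain line crossed by $\Gamma_k$ in a simple history. We claim that $n_\ell(\Gamma_k)$ is determined by the following data: the numbers of runs in the two words, the run containing $\ell$, and the relative order of all the extreme values together with the value at $\ell$.

To see this, note that $\Gamma_k$ is a component of $\{(x,y):X(x)=Y(y)\}$. Its lowest points lie at the middle $y_*$ of its first row, and $y_*$ is the first point where $Y=0=\max X$. In a simple history, $X$ attains its maximum at a single point $x_*$. So $\Gamma_k$ is the component through $(x_*,y_*)$.

Given two configurations with the same data, choose an increasing homeomorphism of $\R$ taking one list of values to the other. It lifts through $X$ and through $Y$, run by run, to increasing homeomorphisms of their domains. The product of these lifts matches the sets $\{X=Y\}$, the points $(x_*,y_*)$ and the lines $\ell$. This proves the claim.

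\emph{Riemann sums.}
A simple history with $r$ insertions is specified by their steps $k_1>\dots>k_r$, their values $v_1,\dots,v_r$, and a \emph{label} recording which run of which word receives each insertion. For each $r$ there are finitely many labels. Fix one, and set
$$\tau_i=k_i/h,\qquad x_i=v_i/h,\qquad\tau_0=1,\qquad x_0=0.$$
The point $(\tau_i,x_i)_{1\le i\le r}$ lies in a fixed bounded subset of $\R^{2r}$, on a translate of the lattice $h^{-1}\Z^{2r}$. Just before the $i$-th insertion, the extreme values divided by $h$ are, up to $O(1/h)$,
$$x_j\quad\text{and}\quad x_j-\tau_j+\tau_i\qquad(0\le j<i).$$
The label determines which of these belongs to which end of which run. The values with $j=0$ are inherited from the diamond, and their order among themselves never changes.

For each $i$, the displayed functions and $x_i$ are pairwise distinct affine functions on $\R^{2r}$. Remove the hyperplanes on which two of them agree, and the hyperplanes $\tau_i=\tau_{i-1}$ and $\tau_r=\delta$. Finitely many open cells remain. An insertion is possible exactly when $v_i$ lies strictly between the two extreme values of its run. Hence, on a compact subset of a cell and for large $h$, either every lattice point describes a history or none does, and the alternative depends only on the cell. By the claim, the crossing numbers at the $r$ insertions also depend only on the cell, and so do the increments $\xi_{k_i}$. Since
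$$S_K=S_h+\sum_{i=1}^r\xi_{k_i}\quad\text{and}\quad Z_K=Z_h+(h-K)S_h+\sum_{i=1}^r(k_i-K+1)\xi_{k_i},$$
each pair $(Z_K/h,S_K)$ is there within $O(1/h)$ of an affine function determined by the cell.

The probability of a history is $\prod_{k=K}^{h-1}(1-q_k)^{w_{k+1}}(1-q'_k)^{w'_{k+1}}$, multiplied by $q_{k_i}$ or $q'_{k_i}$ for each insertion. Both $q_k$ and $q'_k$ are $k^{-2}(1+O(1/h))$. By \eqref{eq:Rw}, the probability is therefore, uniformly over histories with the given label,
$$(1+o(1))\,h^{-2r}\prod_{i=1}^r\tau_i^{-2}\cdot\exp\Big(-\int_\delta^1\Big(4(1-\tau)+2\sum_{i=1}^r(\tau_i-\tau)_+\Big)\frac{d\tau}{\tau^2}\Big).$$
In particular it is $O(h^{-2r})$, so thin neighborhoods of the hyperplanes carry little probability.

It follows that the expectation of a bounded continuous function of the three pairs, restricted to simple histories with the given label, is a convergent Riemann sum. Its limit involves neither $p$ nor $p'$. Finally, for large $h$, a fixed finite set of labels carries all but an arbitrarily small part of the probability. Summing over labels proves the lemma.
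\end{proof}

\begin{proposition}[Limit law]\label{prop:limit}
As $h\to\infty$, the vector
$$\Big(\frac{|\Gamma_0|}{Ah^s},\ \frac{w_0}{A_1h^2},\ \frac{w'_0}{A_2h^2}\Big)$$
is bounded in $L^2(\PP_h)$ and converges in law to a vector $(W,W_1,W_2)$. The limit law does not depend on $p$ or $p'$. We have $\EE W=8$, and $W_1>0$ almost surely.
\end{proposition}
\begin{proof}
The coordinates are the three values of $M_0$, normalized. Replace $M_0$ by $M_K$, where $K=\lceil\delta h\rceil$. By \eqref{eq:growth}, each coordinate becomes
$$(1+o(1))\big(\alpha\delta^{\alpha-1}Z_K/h+\delta^\alpha S_K\big).$$
By Lemma \ref{lem:early}, the new vector has a limit law that does not depend on $p$ or $p'$. By Lemma \ref{lem:L2}, for large $h$ it lies within $C\delta^{(s-2)/2}$ of the original vector in $L^2$. Since $\delta$ is arbitrary, the laws of the original vectors form a Cauchy sequence in the Prokhorov metric, and their limit does not depend on $p$ or $p'$ either. The remaining statements follow from Lemma \ref{lem:L2} and from $\EE_h|\Gamma_0|=4(Q_h+Q_{h+1})\sim8Ah^s$.
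\end{proof}

\subsection{Summing over ranks}
Since $\beta/s=(3\sqrt{17}-11)/8$ and $\beta/2=(5-\sqrt{17})/4$, the following is Theorem \ref{thm:length} with its constants identified.

\begin{theorem}[Restated Length Theorem]
Let $t=p/(1-p)$ and $t'=p'/(1-p')$. As $n\to\infty$,
\begin{align*}
n^{\beta/s}\,\PP(|\gamma|>n)&\longrightarrow\frac{tt'A^{3/s}}{4\beta}\,\EE\big[W^{3/s}\big],\\
n^{\beta/2}\,\PP(\diam\gamma>n)&\longrightarrow\frac{tt'A}{4\beta}\,\EE\big[W\max\{A_1W_1,A_2W_2\}^{\beta/2}\big].
\end{align*}
Both limits are finite and positive.
\end{theorem}
\begin{proof}
Let $H$ be either the length or the diameter. In the first case put $\alpha=s$ and $H_\infty=AW$. In the second put $\alpha=2$ and $H_\infty=\max\{A_1W_1,A_2W_2\}$. Since $\gamma$ is almost surely closed, Proposition \ref{prop:palm} gives, for $n\ge4$,
$$\PP(H(\gamma)>n)=\sum_{h=1}^\infty I_h,\qquad\text{where }I_h=\rho_h\rho'_h\,\EE_h\big[|\Gamma_0|;\ H(\Gamma_0)>n\big].$$
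Here $\rho_h\rho'_h\sim tt'/(4h^4)$. With $r=n^{1/\alpha}$, we can write
$$r^\beta\,\PP(H(\gamma)>n)=\int_0^\infty r^{4-s}I_{\lceil rx\rceil}\,dx.$$

The indicator of $\{H>n\}$ is at most $\min\{1,H/n\}$. So the Cauchy--Schwarz inequality and the $L^2$ bound in Proposition \ref{prop:limit} give
$$I_h\le Ch^{s-4}\min\{1,(h/r)^\alpha\}.$$
Because $s-4+\alpha>0$, the integrand is at most $C\min\{1,x^{s-4}\}$, which is integrable since $s<3$. By Proposition \ref{prop:limit}, for all but countably many $x$ the integrand converges to
$$\tfrac14tt'A\,x^{s-4}\,\EE[W;\ H_\infty>x^{-\alpha}].$$
Dominated convergence and Fubini's theorem now yield
$$n^{\beta/\alpha}\,\PP(H(\gamma)>n)\longrightarrow\frac{tt'A}{4\beta}\,\EE\big[WH_\infty^{\beta/\alpha}\big].$$
The limit is finite because $W$ and $H_\infty$ are square integrable and $\beta/\alpha<1$. It is positive because $\EE W=8$ and $W_1>0$ almost surely.
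\end{proof}

\end{document}
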